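\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=6.5em]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
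\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Formal Fourier Jacobi expansions with a single term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in degree $g\ge 6$ and weight $k\ge g/2$, a single Jacobi form of large index with symmetric Fourier coefficients is a Fourier Jacobi coefficient of a Siegel modular form. In every degree $g\ge 2$, the same holds for symmetric families of Jacobi forms whose indices fill a short interval. In degree~$2$ we allow all positive weights and all types, which strengthens Raum's theorem on formal Fourier Jacobi expansions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Fourier Jacobi expansion $\sum_m\phi_m\,q^{\prime\,m}$ of a Siegel modular form of degree~$g$ and weight $k\in\ZZ$ has two evident properties. Each $\phi_m$ belongs to the space $\rmJ^{(g-1)}_{k,m}$ of Jacobi forms of degree $g-1$, and the Fourier coefficients $a\smat{n&r/2\\ r^\T/2&m}=c(\phi_m;n,r)$ satisfy
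\begin{gather}
\label{eq:symmetry}
  a(U^\T TU)=\det(U)^k\,a(T)\qquad\big(U\in\GL_g(\ZZ)\big).
\end{gather}
Both properties make sense if only some of the $\phi_m$ are given. We call a family $(\phi_m)_{m\in S}$ of Jacobi forms \emph{symmetric} if \eqref{eq:symmetry} holds whenever the lower right entries of $T$ and $U^\T TU$ both belong to~$S$. We call it \emph{modular} if there is a Siegel modular form whose $m$th Fourier Jacobi coefficient is $\phi_m$ for every $m\in S$.

If $S$ consists of all indices, symmetric families are known as formal Fourier Jacobi expansions, and they are modular. In degree~$2$ this is due to Aoki~\cite{Ao00} and Ibukiyama, Poor, and Yuen~\cite{IPY13} for scalar valued forms, and to Raum~\cite{WR15} and Bruinier~\cite{Br15} for vector valued ones. Bruinier and Raum~\cite{BWR15,BR25} settled all degrees, and with them Kudla's modularity conjecture. Later work treats other arithmetic subgroups~\cite{BR24,AIP24}, unitary groups~\cite{Xi22,Ra26}, and tube domains~\cite{Po26}. These results require Jacobi forms of all indices or, in the truncated versions deduced from them, of all indices below a large bound. We show that one index is enough.

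\begin{theorem}
\label{thm:single}
Let $g\ge 6$ and let $k\ge g/2$ be an integer. If $m$ is sufficiently large in terms of $g$ and~$k$, then every symmetric $\phi\in\rmJ^{(g-1)}_{k,m}$ is the $m$th Fourier Jacobi coefficient of a unique Siegel modular form of degree~$g$ and weight~$k$.
\end{theorem}

\noindent
The point of the theorem is the existence of the Siegel modular form. We impose no arithmetic condition on~$m$, and $\phi$ need not be cuspidal. The bound $k\ge g/2$ excludes only the singular weights.

\begin{corollary}
\label{cor:infinite}
Let $g\ge 6$ and $k\ge g/2$. Every symmetric family that is indexed by an infinite set of positive integers is modular.
\end{corollary}

\subsection{Small degree}

Theorem~\ref{thm:single} is false for $g=2$. If $k\ge4$ is even and $m$ is prime, then $c(\phi;n,r)$ depends only on $4nm-r^2$ by \cite[Theorem~2.2]{EZ85}. So all of $\rmJ^{(1)}_{k,m}$ is symmetric, although its dimension tends to infinity with~$m$. A short interval of indices, however, suffices in every degree.

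\begin{theorem}
\label{thm:interval}
Let $g\ge3$ and $k\ge g/2$. If $m$ is sufficiently large, then every symmetric family indexed by the integers in $[m,m+m^{3/4}]$ comes from a unique Siegel modular form.
\end{theorem}

In degree~$2$ we work in the doubly vector valued setting of~\cite{WR15}. Let $\sigma=\det^k\otimes\sigma_l$, where $\sigma_l$ is the $l$th symmetric power of the standard representation of $\GL_2(\CC)$. Let $\rho$ be a finite dimensional unitary representation of the metaplectic cover of $\Sp_2(\ZZ)\subset\GL_4(\ZZ)$ with finite image. Indices are now rational, and \eqref{eq:symmetry} is replaced by
\begin{gather*}
  a(U^\T TU)=\sigma(U^\T)\,\rho(\rot(U))^{-1}a(T),
\qquad
  \rot(U)=\smat{U&\\&(U^{-1})^\T},
\end{gather*}
with compatible lifts to the double covers.

\begin{theorem}
\label{thm:degree-two}
Let $0<k\in\frac12\ZZ$, $0\le l\in\ZZ$, and $\eps>0$. If $m$ is sufficiently large, then every symmetric family of Jacobi forms $\phi_n$ of weight~$\sigma$ and type~$\rho$, indexed by $m<n<(1+\eps)m$, comes from a unique Siegel modular form of degree~$2$, weight~$\sigma$, and type~$\rho$.
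\end{theorem}

\noindent
For positive weights this contains the main theorem of~\cite{WR15}, which its proof does not use. Indeed, given a full formal expansion, each $T\ne0$ is seen by all sufficiently remote intervals. The Siegel modular forms attached to these intervals are therefore eventually equal, and they differ from the given expansion by a constant. That constant is a Jacobi form of positive weight, so it is zero.

\subsection{Outline of the proofs}

Incomplete families cannot be multiplied, so the ring theoretic arguments of~\cite{WR15,BWR15} are not available. Our starting point for Theorem~\ref{thm:single} is that $\phi$ provides a Jacobi form of degree~$1$ and matrix index~$M$ for every $M$ of size $g-1$ that represents~$m$ primitively. A fixed $M$ does so for all large~$m$, unless it is too degenerate modulo some prime. Theorem~\ref{thm:extension} reconstructs the Jacobi forms at the degenerate indices. Together with~\cite{BWR15}, it produces a Siegel modular form that matches finitely many prescribed coefficients of~$\phi$. We then show that the difference vanishes by descent on $\det T$, in the spirit of Pollack's induction~\cite{Po26}. The descent has to avoid degenerate lattices. This is made possible by Theorem~\ref{thm:sturm}, a Sturm bound with local conditions at all primes that loses only a factor $(\det M)^\eps$.

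Theorem~\ref{thm:degree-two} is proved by a compactness argument. The family defines a holomorphic function $f_v$ for each primitive $v\in\ZZ^4$, and symmetry forces $f_v$ to depend continuously on $v/\sqrt m$ in the limit $m\to\infty$.

\subsection{Final remarks}

We expect Theorem~\ref{thm:single} to hold for all $g\ge3$, but we have not proved it for $g=3,4,5$. Our descent would need strong uniform results on quadratic forms in at most four variables. The lower bounds on~$m$ in our theorems are not explicit.

Section~\ref{sec:notation} fixes notation for lattices. Section~\ref{sec:jacobi} contains the Sturm bound, and Section~\ref{sec:formal} the reconstruction theorem. In Section~\ref{sec:representation} we discuss integers represented by quadratic forms. The results for $g\ge3$ are deduced in Section~\ref{sec:higher}. Section~\ref{sec:two}, which is independent of the others, treats degree~$2$.

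\section{Notation}
\label{sec:notation}

We write $\ee(x)=\exp(2\pi ix)$, $q=\ee(\tau)$, and $T[U]=U^\T TU$. The space of Siegel modular forms of degree~$g$ and weight~$k$ is $\rmM^{(g)}_k$. Implied constants may depend on weights, types, dimensions, and~$\eps$.

A \emph{lattice} is a free $\ZZ$-module $L$ of finite rank $\dim L$ with a positive semi-definite quadratic form $Q:L\to\ZZ$. Its bilinear form is normalized by $(x,x)=|x|^2=2Q(x)$, and $\det L$ is the Gram determinant of that form. The dual of a definite lattice is~$L^\#$. We identify lattices of dimension~$g$ that carry an ordered basis with elements of $\Lambda_g$, the set of half-integral positive semi-definite matrices. A \emph{hyperplane} is a primitive sublattice of codimension~$1$. We say that $L$ \emph{represents}~$m$ if $Q(x)=m$ for a primitive vector $x\in L$.

For a prime~$p$ put
\begin{gather*}
  \rad_pL=\{x\in L/pL:\ (x,L)\equiv0,\ Q(x)\equiv0\},
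\qquad
  \rk_pL=\dim L-\dim\rad_pL .
\end{gather*}
We have $\rk_pM\le\rk_pL$ for every sublattice~$M$, and $\rk_pM\ge\rk_pL-2$ for every hyperplane. Let $\cG_h$ be the class of definite lattices of dimension~$h$ with $\rk_p\ge h-1$ for all~$p$. A lattice is \emph{$h$-regular} if it has a sublattice in~$\cG_h$. The saturation of such a sublattice is again in~$\cG_h$. Every lattice is $0$-regular, and $L$ is $1$-regular if and only if $Q\ne0$.

\begin{lemma}
\label{la:lattices}
Let $L$ be a lattice.
\begin{enumerate}[(i)]
\item If $L$ is $h$-regular and $h\ge1$, then it is $(h-1)$-regular.
\item If $L$ is $4$-regular, then each sublattice $K\in\cG_3$ lies in a sublattice in~$\cG_4$.
\item Given sublattices $K,K'\in\cG_3$, there is a sublattice in $\cG_3$ that meets both nontrivially.
\item If $\rk_pL\ge3$, then $L/pL$ splits off a hyperbolic plane. If $L$ is $4$-regular, then it represents all large integers.
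\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $K\in\cG_h$ with $h\ge 2$, take the kernel of a primitive linear form that is nonzero on each of the finitely many nonzero spaces $\rad_pK$.

(ii) If $\rk_pK=2$, then $K/pK$ contains a nondegenerate plane. Since $\rk_pL\ge3$, its orthogonal complement in $L/pL$ contains some $e_p$ with $Q(e_p)\ne0$. Choose $e\in L$ congruent to these finitely many $e_p$, such that $K+\ZZ e$ is definite of dimension~$4$.

(iii) Fix $0\ne x'\in K'$. Choose $x\in K$ such that $Q(x)$ is prime to $2Q(x')$, $(x,K)\not\subset2\ZZ$, and $L'=\ZZ x+\ZZ x'$ is a definite plane. Then $\rk_pL'\ge1$ for all~$p$. For $p\mid\det L'$ there is $e_p\in L/pL$ which together with $L'$ spans a form of rank at least~$2$. For odd $p$ this follows from $\rk_pL\ge2$, and for $p=2$ we take $(x,e_2)$ odd. Conclude as in~(ii).

(iv) The form induced on $(L/pL)/\rad_pL$ is isotropic, which gives the first claim. By Hensel's lemma, $K\in\cG_4$ represents every element of every $\ZZ_p$ primitively. A definite lattice of dimension at least~$4$ represents all large integers that it represents primitively over each~$\ZZ_p$ \cite[Chapter~11, Theorem~1.6]{Ca78}.
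\end{proof}

\section{Jacobi forms}
\label{sec:jacobi}

Let $M$ be a lattice of dimension~$h$. An \emph{extension} of $M$ is a lattice $T=M\oplus\ZZ e$. It is determined by $n=Q(e)$ and the linear form $r=(e,\cdot)$ on~$M$. We call it \emph{flat} at~$p$ if $\rk_pT=\rk_pM$, or equivalently if $\rad_pT$ meets $e+M$.

Write $\rmJ_{k,M}(N)$ for the space of Jacobi forms on $\HS\times(M\otimes\CC)$ of weight~$k$ and index~$M$ for $\Gamma_0(N)\ltimes M^2$, and $\rmJ_{k,M}=\rmJ_{k,M}(1)$; see~\cite{EZ85,Zi89}. Their Fourier expansions $\sum_Tc(\phi;T)\,q^n\ee(r(z))$ run over the extensions of~$M$. If $M$ is definite, then $r=(\lambda,\cdot)$ with $\lambda\in M^\#$, and $\det T=2D\det M$ with $D=n-Q(\lambda)$. In this case $c(\phi;T)$ depends only on $D$ and on the class $\mu$ of $\lambda$ in $A=M^\#/M$. The \emph{theta vector} $H=\sum_{D,\mu}c(\phi;T)\,q^D\mathfrak e_\mu$ is a modular form of weight $k-\frac h2$ for a unitary Weil representation on $\CC[A]$.

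For $b\in M\otimes\QQ$ and $v=(i,j)\in\ZZ^2$ define
\begin{gather*}
  \big(W_b(v)\phi\big)(\tau,z)=\ee\big(i^2Q(b)\tau+i(b,z)+ijQ(b)\big)\,\phi\big(\tau,z+(i\tau+j)b\big).
\end{gather*}
For $v'=(i',j')$ and $\gamma\in\SL_2(\ZZ)$ we have
\begin{gather}
\label{eq:heisenberg}
  W_b(v)W_b(v')=\ee\big(Q(b)(i'j-ij')\big)W_b(v+v'),
\qquad
  (W_b(v)\phi)|\gamma=W_b(v\gamma)(\phi|\gamma).
\end{gather}

\begin{lemma}
\label{la:sieve}
Let $\phi\in\rmJ_{k,M}$ and $0<R\in\ZZ$. Any subseries of $\phi$ that is cut out by conditions on $\rk_pT$ for $p\mid R$ belongs to $\rmJ_{k,M}(R^2)$.
\end{lemma}
\begin{proof}
The indicator function of the conditions has the form $\sum_X\alpha(X)\,\ee(\tr(TX)/R)$. Here $X$ runs over integral symmetric matrices modulo~$R$, and $\alpha(X[U])=\alpha(X)$ if $U$ is invertible modulo~$R$. View $\phi$ as a function $f$ on the Siegel upper half space of degree $h+1$, and write $u(X)$ for translation by~$X$. The subseries is $\sum_X\alpha(X)f|u(X/R)$. Let $\gamma=\smat{*&*\\C&U}$ lie in the integral Jacobi group, with $C\equiv0\bmod R^2$. Then $u(X/R)\,\gamma\,u(-X[U]/R)$ is integral and lies in the Jacobi group. So $\gamma$ permutes the summands. Regularity at the cusps is preserved by the rational Jacobi group.
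\end{proof}

The next two statements are relatives of the non-vanishing results of B\"ocherer and Das~\cite{BD22}, who also pass to a lowest Taylor coefficient.

\begin{lemma}
\label{la:nonflat}
Let $M$ be definite, and let $0\ne\phi\in\rmJ_{k,M}$. Then $c(\phi;T)\ne0$ for some $T$ that is flat at none of the primes~$p$ with $\rk_pM<h$.
\end{lemma}
\begin{proof}
We sieve out one prime at a time. By Lemma~\ref{la:sieve}, it suffices to prove the following. If $\rk_pM<h$, $p\nmid N$, and $\psi\in\rmJ_{k,M}(N)$ is supported on extensions that are flat at~$p$, then $\psi=0$. Take a counterexample with $\det M$ minimal.

The group $\Gamma_0(N)$ contains matrices whose bottom row is congruent to $(1,0)$ modulo any given power of~$p$. Hence \eqref{eq:heisenberg} shows, for $b\in M[1/p]$ and $\zeta\in\CC$, that
\begin{gather}
\label{eq:eigen}
  W_b(0,1)\psi=\zeta\psi
\quad\Longrightarrow\quad
  W_b(1,0)\psi=\zeta\psi\ \text{ and }\ 2Q(b)\in\ZZ.
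\end{gather}
Write $M\otimes\ZZ_p=M_0\perp M_1$, with $M_0$ unimodular and $(M_1,M_1)\subset p\ZZ_p$. Then $M_1\ne0$. Let $M'\supsetneq M$ be the module that agrees with $M$ away from $p$ and with $M_0\perp p^{-1}M_1$ at~$p$. Flatness implies $(\lambda,M_1)\subset p\ZZ_p$, so $W_b(0,1)\psi=\psi$ for all $b\in M'$. By \eqref{eq:eigen}, the coefficients of $\psi$ are invariant under
\begin{gather}
\label{eq:shift}
  (n,\lambda)\longmapsto\big(n+(\lambda,b)+Q(b),\ \lambda+b\big)\qquad(b\in M').
\end{gather}
Thus $Q$ is integral on $M'$, and $\psi\in\rmJ_{k,M'}(N)$. In particular $Q(M_1)\subset p\ZZ_p$. Flatness now says that $n\equiv Q(\lambda_0)\bmod p$, where $\lambda_0$ is the component of $\lambda$ in~$M_0$.

Apply this to both sides of \eqref{eq:shift} for $b\in M'\cap(pM_0\perp p^{-1}M_1)$. We obtain $(\lambda,b)+Q(b)\equiv0\bmod p$ on the support of~$\psi$. So $\psi$ is an eigenfunction of $W_{b/p}(0,1)$, and \eqref{eq:eigen} gives $p^2\mid2Q(b)$. Therefore $Q(b)\equiv(\lambda,b)\equiv0\bmod p$ for all such~$b$. This means that $\rk_pM'=\dim M_0<h$, and that $\psi$ is supported on flat extensions of~$M'$. We have contradicted minimality.
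\end{proof}

\begin{corollary}
\label{cor:nonvanishing}
Let $K\in\cG_j$ be a primitive sublattice of a lattice~$M$, and let $k>j/2$. If $0\ne\phi\in\rmJ_{k,M}$, then $c(\phi;M\oplus\ZZ e)\ne0$ for some extension with $K\oplus\ZZ e\in\cG_{j+1}$.
\end{corollary}
\begin{proof}
Expand $\phi$ as a Taylor series in the elliptic variables of a complement of~$K$. A nonzero coefficient of lowest order~$d$ lies in $\rmJ_{k+d,K}$. Its subseries over the extensions in Lemma~\ref{la:nonflat} is a nonzero Jacobi form. The theta vector of that subseries has positive weight, so it has a term with $D>0$.
\end{proof}

\begin{theorem}
\label{thm:sturm}
Let $M$ be definite of dimension~$h$, let $k>h/2$, and let $\phi\in\rmJ_{k,M}$. If $c(\phi;T_0)\ne0$ for some $T_0\in\cG_{h+1}$, then $c(\phi;T)\ne0$ for some $T\in\cG_{h+1}$ with $\det T\ll(\det M)^{1+\eps}$.
\end{theorem}
\begin{proof}
Put $\Delta=\det M$ and $\kappa=k-\frac h2$. An extension with $D>0$ lies in $\cG_{h+1}$ if and only if $\rk_pT\ge h$ for all $p\mid\Delta$. The existence of $T_0$ shows that $\rk_pM\ge h-2$.

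Let $\cP$ be the set of primes $p\mid\Delta$ with $p>\max(z_0,\eps\log\Delta)$. For a suitable $z_0=z_0(\eps)\ge2$, we have $\sum_{p\in\cP}1/p\le1/16$. The product $R$ of the other primes dividing $\Delta$ satisfies $N:=R^2\ll\Delta^{3\eps}$. Let $H$ be the theta vector of the subseries of $\phi$ on which $\rk_pT\ge h$ for all $p\mid R$. It is modular for~$\Gamma_0(N)$. We must handle the primes in $\cP$, which are odd, without raising the level.

\emph{Step 1: Local operators.} Let $p\in\cP$, let $M'\supset M$ be a lattice in which $M$ has $p$-power index, and let $b\in M'^\#$ with $pb\in M'$. Then $pQ(b)\in\ZZ$. Let $V(M')\subset\CC[A]$ consist of the vectors that are supported on $M'^\#/M$ and periodic under $M'/M$. The operators $W_b(v)$ induce a unitary projective representation of $\FF_p^2$ on $V(M')$. Let $V_p^{\rm new}\subset V(M')$ be the orthogonal complement of its fixed vectors. It is stable under the Weil representation.

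For a line $\ell\subset\FF_p^2$, the operator $P_{p,\ell}=p^{-1}\sum_{v\in\ell}W_b(v)$ is an orthogonal projection. We have $\sum_\ell P_{p,\ell}=1+J$ with $J=p^{-1}\sum_vW_b(v)$. If $Q(b)\in\ZZ$, then $J$ vanishes on $V_p^{\rm new}$. Otherwise $J$ is self-adjoint and $J^2=1$ by~\eqref{eq:heisenberg}. In both cases,
\begin{gather}
\label{eq:frame}
  \sum\nolimits_\ell P_{p,\ell}\le2\quad\text{on }V_p^{\rm new}.
\end{gather}
The projection $\Pi_p=1-P_{p,\FF_p(0,1)}$ deletes the components $\mu$ with $(\mu,b)\in\ZZ$. Operators for different primes act on different tensor factors of~$\CC[A]$.

\emph{Step 2: Choice of $M'$ and~$b$.} We treat the primes in $\cP$ one after another. At each of them we choose $M'$ and $b$, and replace $H$ by its projection to $V_p^{\rm new}$. This does not change $\Pi_pH$.

First take the primes with $\rk_pM=h-2$. Here $\rk_pT\ge h$ if and only if $r$ is nonzero on $\rad_pM$. Put $M'=M$, and choose $b\in M^\#\cap p^{-1}M$ such that $\Pi_p$ keeps the component of~$T_0$. The coefficient of $T_0$ survives, and all components kept by $\Pi_p$ satisfy $\rk_pT\ge h$.

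Next take the primes with $\rk_pM=h-1$. Write $M\otimes\ZZ_p=M_0\perp\ZZ_px$ with $M_0$ unimodular and $Q(x)=up^\nu$ for a unit~$u$, and put $t=(\lambda,x)$. Then $\rk_pT<h$ if and only if
\begin{gather}
\label{eq:flat}
  t\equiv0\quad\text{and}\quad D+t^2/(4up^\nu)\equiv0\pmod p.
\end{gather}
Let $M'$ arise from $M$ by adjoining $p^{-j}x$ at~$p$, where $j\le\nu/2$ is maximal such that the current $H$ takes values in $V(M')$. If $2j=\nu$, leave $H$ unchanged and set $V_p^{\rm new}=V(M')$ and $P_{p,\ell}=0$. Otherwise let $b$ represent $p^{-j-1}x$. The projection of $H$ is then nonzero by maximality of~$j$, and $\Pi_p$ keeps the components for which $t$ has valuation exactly~$j$.

Before the projection, the coefficients of $H$ are invariant under $t\mapsto t+sp^{\nu-j}$. Each component kept by $\Pi_p$ has such a translate that violates~\eqref{eq:flat}. For $j=0$ this is clear. For $j>0$ the second expression in \eqref{eq:flat} changes by $(2p^{-j}ts+p^{\nu-2j}s^2)/(4u)$, which is not constant modulo~$p$.

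Let $G\ne0$ be the final form, and put $\Pi=\prod_{p\in\cP}\Pi_p$. Suppose that $\Pi G$ has a nonzero term of exponent $D>0$. Retrace the projections in reverse order, translating the $p$-part of $\mu$ as above at each prime of the second kind. We find $T\in\cG_{h+1}$ with the same $D$ and $c(\phi;T)\ne0$. It remains to bound any $X>0$ such that $\Pi G$ has no terms with $0<D<X$.

\emph{Step 3: The maximum principle.} The Rankin--Cohen bracket
\begin{gather*}
  F=\kappa\,(G\otimes G''+G''\otimes G)-2(\kappa+1)\,G'\otimes G'
\end{gather*}
is modular of weight $w=2\kappa+4$ for~$\Gamma_0(N)$. It is nonzero, as one sees from its leading term, since $G$ is not constant. With $\widetilde\Pi=\Pi\otimes\Pi$, we have $\widetilde\Pi F=O(q^X)$. Write $|F|(\tau)=y^{w/2}\|F(\tau)\|$, where $y=\Im\tau$.

Put $S=16\,\#\cP+1$ and $\gamma_s=\smat{1&0\\Ns&1}$ for $1\le s\le S$. The Weil representation of $\gamma_s$ conjugates $1-\Pi_p$ to some $P_{p,\ell}$, and each line $\ell$ occurs for at most $\lceil S/p\rceil$ values of~$s$. By \eqref{eq:frame}, the average of the conjugates of $1-\widetilde\Pi$ is at most $2\sum_{p\in\cP}(2/p+2/S)\le\frac12$ on the values of~$F$. Hence for every $\tau$ there is $s$ with
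\begin{gather}
\label{eq:visible}
  |\widetilde\Pi F|(\gamma_s\tau)\ge\tfrac12|F|(\tau).
\end{gather}

Let $C>0$ be the maximum of $|F|$ on the $\SL_2(\ZZ)$-orbit of the line $y=\frac12$. The maximum principle at each cusp and reduction to the fundamental domain give $\|F(\tau)\|\ll Cy^{-w}$ for $y\le2$. Each coset in $\Gamma_0(N)\backslash\SL_2(\ZZ)$ has a representative whose bottom entries are bounded by~$N$. So the maximum is attained at some $\tau_0$ with $0\le\Re\tau_0\le1$ and $N^{-2}\ll\Im\tau_0\le2$. Choose $\tau_1=\gamma_s\tau_0$ as in~\eqref{eq:visible}. Its imaginary part satisfies $N^{-4}S^{-2}\ll y_1\le2$. The maximum principle for $\ee(-X\tau)\widetilde\Pi F(\tau)$ on $y\ge y_1/2$ yields
\begin{gather*}
  C\ll\|\widetilde\Pi F(\tau_1)\|\ll C\exp(-\pi Xy_1)\,y_1^{-w}.
\end{gather*}
Thus $X\ll(NS)^5\ll\Delta^{16\eps}$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

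\section{Formal Fourier Jacobi expansions}
\label{sec:formal}

Fix $g\ge3$ and an integer $k\ge g/2$. Let $\FM_k[h]$ be the space of functions $a$ on the $h$-regular elements of $\Lambda_g$ that satisfy~\eqref{eq:symmetry} and have the following property. For every $h$-regular $M\in\Lambda_{g-1}$, the values of $a$ on the extensions of $M$ are the Fourier coefficients of an element of~$\rmJ_{k,M}$. The main theorem of Bruinier and Raum, in cogenus $g-1$, reads as follows.

\begin{theorem}[{\cite{BWR15,BR25}}]
\label{thm:br}
Fourier expansion is an isomorphism $\rmM^{(g)}_k\to\FM_k[0]$.
\end{theorem}

We show that the irregular indices can be omitted.

\begin{theorem}
\label{thm:extension}
Suppose that $h=1$, or that $1\le h\le4$ and $g\ge6$. Then restriction is an isomorphism $\FM_k[h-1]\to\FM_k[h]$. In particular, $\FM_k[h]\cong\rmM^{(g)}_k$.
\end{theorem}

For the proof, fix $K\in\cG_{h-1}$ and put $\kappa=k-\frac{h-1}2>1$. Let $I$ be the set of extensions $x$ of~$K$, and let $\Sigma\subset I$ consist of those in~$\cG_h$. We identify Jacobi forms of index $K$ with their coefficient functions on~$I$. Let $\cE$ be the span of the functions $x\mapsto D(x)^j\,c(\psi;x)$, where $j\ge0$ and $\psi\in\rmJ_{w,K}$ for some integer $w\ge k$.

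\begin{lemma}
\label{la:determination}
An element of $\cE$ that vanishes on $\Sigma$ is zero.
\end{lemma}
\begin{proof}
Write it as $\sum_{w,j}D^j\psi_{w,j}$ with $\psi_{w,j}\in\rmJ_{w,K}$. Let $H_{w,j}$ be the theta vector of the subseries of $\psi_{w,j}$ over the extensions in Lemma~\ref{la:nonflat}. It has weight $w'=w-\frac{h-1}2>0$, and $\sum\partial^{j+1}H_{w,j}=0$ for $\partial=q\,d/dq$. Evaluate this identity at $\gamma\tau$, for $\gamma$ with bottom row $(c,d)$ in a suitable congruence subgroup. After removing the common factor of automorphy of weight~$\kappa$, we obtain a polynomial identity in $c$ and $c\tau+d$. It holds identically, by Zariski density. If $j$ is the largest index that occurs, the coefficient of $c^{j+1}(c\tau+d)^{w-k+j+1}$ is a nonzero multiple of $w'(w'+1)\cdots(w'+j)H_{w,j}(\tau)$. So all $H_{w,j}$ vanish. By Lemma~\ref{la:nonflat}, so do all~$\psi_{w,j}$.
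\end{proof}

Let $K$ be a primitive sublattice of a lattice~$M$, and denote orthogonal projection away from $K$ by a bar. An extension $M\oplus\ZZ e$ is described by $x=K\oplus\ZZ e\in I$ and the linear form $s=(\bar e,\cdot)$ on~$\overline M$. Define polynomials $P_d$ by $(1-\alpha t+\beta t^2)^{1-\kappa}=\sum_dP_d(\alpha,\beta)t^d$. The next lemma restates the theory of Taylor expansions in~\cite[\S3]{EZ85}.

\begin{lemma}
\label{la:taylor}
Let $c(x,s)$ be a function on the extensions of $M$ that is invariant under $e\mapsto e+y$ for $y\in M$. It defines an element of $\rmJ_{k,M}$ if and only if, for all $d\ge0$ and $z\in\overline M\otimes\CC$,
\begin{gather}
\label{eq:development}
  \Big(x\longmapsto\sum\nolimits_sc(x,s)\,P_d\big(s(z),D(x)Q(z)\big)\Big)\in\rmJ_{k+d,K}.
\end{gather}
In that case, for each polynomial~$R$, the moment $x\mapsto\sum_sc(x,s)R(s)$ lies in a finite dimensional subspace of $\cE$ that depends only on $K$, $k$, and $\deg R$.
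\end{lemma}
\begin{proof}
Let $\phi$ be the formal series with coefficients~$c$. Take its theta decomposition with respect to~$K$, and restrict the remaining elliptic variable to~$\CC z$. The modular transformation law of $\phi$ becomes that of a vector valued Jacobi form of weight~$\kappa$ and index~$Q(z)$. By the computation in \cite[\S3]{EZ85}, the Taylor coefficients obey this law if and only if the development coefficients in~\eqref{eq:development} are modular.

It remains to show that \eqref{eq:development} implies convergence of~$\phi$. Since $\phi$ is constant along the kernel of~$Q$, we may assume that $M$ is definite. Then $\phi=\sum_\mu H_\mu\theta_\mu$ with formal series~$H_\mu$, and all Taylor coefficients of $\phi$ at the origin converge on~$\HS$. For each $\tau$, the theta functions $\theta_\mu(\tau,\cdot)$ are linearly independent. So some maximal minor of the matrix of their Taylor coefficients is nonzero at~$\tau$. By Cramer's rule, the $H_\mu$ are holomorphic in the unit disk as functions of a root of~$q$.

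The last claim holds because $\alpha^d$ is a linear combination of the $\beta^jP_{d-2j}(\alpha,\beta)$.
\end{proof}

\begin{proposition}
\label{prop:one-corner}
Let $a\in\FM_k[h]$. There is a function $a^K$ on the matrices $T\in\Lambda_g$ with upper left block~$K$ that has the following properties.
\begin{enumerate}[(i)]
\item We have $a^K(T)=a(T)$ if $K$ and one further basis vector span a member of~$\cG_h$.
\item Equation~\eqref{eq:symmetry} holds for all $U$ that fix $K$ pointwise.
\item For each $M\in\Lambda_{g-1}$ with upper left block~$K$, the function $a^K$ defines an element of~$\rmJ_{k,M}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_n$ be the remaining basis vectors, so that $n=g-h+1\ge3$. A matrix $T$ is described by $x_i=K\oplus\ZZ e_i$ and $s_{ij}=(\bar e_i,\bar e_j)$ for $i<j$. For $x_i,x_j\in I$, let $\Omega(x_i,x_j)$ be the finite set of values $s_{ij}$ for which $K\oplus\ZZ e_i\oplus\ZZ e_j$ is a lattice. Extend $a$ by zero to matrices that are not positive semi-definite.

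\emph{Moments.} For a polynomial $R$ in the $s_{ij}$, put $C_R(x)=\sum_sa(x,s)R(s)$. This is defined for those $x\in I^n$ that have an entry in~$\Sigma$. By Lemma~\ref{la:taylor}, there is a finite dimensional $\cE_0\subset\cE$ that contains $C_R$ as a function of~$x_i$, whenever one of the other entries lies in~$\Sigma$. By Lemma~\ref{la:determination}, there is a finite $\Sigma_0\subset\Sigma$ such that $\cE_0\to\CC^{\Sigma_0}$ is bijective. Consider the element of $\cE_0^{\otimes n}$ that agrees with $C_R$ on~$\Sigma_0^n$. Freeing one variable at a time, we see that it agrees with $C_R$ on $\Sigma^n$, and then wherever $C_R$ is defined. Thus $C_R$ extends to an element of~$\cE^{\otimes n}$. The extension is unique, hence linear in~$R$.

\emph{Coefficients.} Fix $x_i$ and $x_j$, and put $R_0=\prod_{t\in\Omega(x_i,x_j)}(s_{ij}-t)$. Choose a third index~$l$. For every $R$, the function $C_{R_0R}$ vanishes if $x_l\in\Sigma$, and so it vanishes for all~$x_l$. Therefore the functional $R\mapsto C_R(x)$ factors through the functions on the finite grid $\prod_{i<j}\Omega(x_i,x_j)$. We define $a^K$ on this grid by $C_R(x)=\sum_sa^K(x,s)R(s)$, and we let it vanish on all other half-integral matrices with upper left block~$K$. Then (i) holds. Every function on the grid is a polynomial. Hence, if we fix all entries of $T$ that do not involve~$e_l$, then the moments of $a^K$ with respect to the $s_{il}$ lie in $\cE$ as functions of~$x_l$.

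\emph{Symmetry.} The group in (ii) is generated by the maps $e_i\mapsto-e_i$, $e_i\mapsto e_i+e_j$, and $e_i\mapsto e_i+y$ with $y\in K$. Given one such~$U$, choose an index $l$ that it does not involve. Then $U$ fixes $x_l$ and acts linearly on the~$s_{il}$. The moments of $a^K(T[U])-\det(U)^ka^K(T)$ with respect to these variables lie in $\cE$, and they vanish on~$\Sigma$ by~(i). So they vanish identically, which proves~(ii). The support of $a^K$ is now stable under this group and satisfies $Q(\bar e_1)\ge0$. It is therefore contained in~$\Lambda_g$.

\emph{Jacobi forms.} Let $M$ be spanned by $K$ and $e_1,\dots,e_{n-1}$. Fix $d$, the coordinates of~$z$, and a polynomial $R$ in the $s_{ij}$ with $j<n$. The function
\begin{gather*}
  x\longmapsto\sum\nolimits_sa^K(x,s)\,P_d\big((\bar e_n,z),D(x_n)Q(z)\big)\,R(s)
\end{gather*}
lies in $\cE^{\otimes n}$, because $\cE$ is stable under multiplication by~$D$. If $x_1\in\Sigma$, then it lies in $\rmJ_{k+d,K}$ as a function of~$x_n$. Apply to the last tensor factor any functional on $\cE$ that annihilates $\rmJ_{k+d,K}$. By Lemma~\ref{la:determination} the result is zero, so the condition on $x_1$ can be dropped. Choosing $R$ to isolate a single~$M$, we obtain \eqref{eq:development}, and hence~(iii).
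\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Corollary~\ref{cor:nonvanishing} shows that Jacobi forms of weight $k$ and $(h-1)$-regular index are determined by their coefficients at $h$-regular extensions. We refer to this as \emph{uniqueness}. It gives injectivity.

Let $a\in\FM_k[h]$. After a change of basis and with the sign in~\eqref{eq:symmetry}, Proposition~\ref{prop:one-corner} defines $a^K(T)$ for every $T\in\Lambda_g$ and every primitive sublattice $K\subset T$ in $\cG_{h-1}$ with a chosen basis.

We claim that $a^K(T)=a(T)$ if $T$ is $h$-regular. For $h=1$ and $h=4$, the lattice $K$ lies in a primitive sublattice in~$\cG_h$, by Lemma~\ref{la:lattices}(ii) in the latter case. The claim then follows from (i) and~(ii). For $h=2$ and $h=3$ we have $2h-1\le g-1$, so $K$ lies in an $h$-regular hyperplane. Both $a^K$ and $a$ define Jacobi forms of this index, and they agree by (i) and Corollary~\ref{cor:nonvanishing}.

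By uniqueness it follows that $a^K(T)=a^{K'}(T)$ whenever $K$ and $K'$ lie in a common hyperplane. This is always so, unless $g=6$ and $h=4$. In that case we pass through the saturation of the lattice in Lemma~\ref{la:lattices}(iii), which shares a hyperplane with each of them. So $a^K(T)$ is independent of~$K$. It defines an element of $\FM_k[h-1]$ that restricts to~$a$.
\end{proof}

\section{Integers represented by quadratic forms}
\label{sec:representation}

Uniform versions of the local-global principle for definite forms can be found, for example, in~\cite{BD08,Wa20}. We need a bound in terms of the determinant alone, and we derive it by Kloosterman's circle method~\cite[Chapter~20]{IK04}. In this section $q$ is a positive integer.

\begin{proposition}
\label{prop:representation}
Let $h\ge5$ and $\eps>0$. There is a constant $C$ such that every definite lattice $M$ of dimension~$h$ with $\rk_pM\ge3$ for all~$p$ represents every $m\ge C(\det M)^{1+\eps}$.
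\end{proposition}
\begin{proof}
Put $\Delta=\det M$, $L=M+qM^\#$, and $\nu=[L^\#:M]$. For $\xi\in M^\#$ and $a$ prime to~$q$, let
\begin{gather*}
  G(a,\xi)=\sum_{x\in M/qM}\ee\big((aQ(x)+(\xi,x))/q\big).
\end{gather*}
Translation by $M\cap qM^\#=qL^\#$ shows that $G(a,\xi)=0$ unless $2\xi\in L$. Squaring shows that $|G(a,\xi)|^2\le q^h\nu$.

\emph{Exponential sums.} Suppose that $2\xi\in\zeta+qM^\#$ with $\zeta\in M$. Let $a$ and $u=1+2s$ be units modulo $4q$, with $s$ even, and denote inverses modulo $4q$ by a bar. The substitutions $x\mapsto ux$ and $x\mapsto x-\bar as\zeta$ give
\begin{gather*}
  G(a\bar u^2,\xi)=G(a,\xi+s\zeta)=\ee\big(-\bar a\,Q(\zeta)(u^2-1)/4q\big)\,G(a,\xi).
\end{gather*}
So $G(a,\xi)\,\ee(\bar aQ(\zeta)/4q)$ depends only on the square class of~$a$. Expand it in the $O(q^\eps)$ real characters modulo~$4q$. The bounds of Weil and Sali\'e for Kloosterman sums with real characters then yield, for all $t\in\ZZ$,
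\begin{gather}
\label{eq:kloosterman}
  \sideset{}{^*}\sum_{a\bmod q}G(a,\xi)\,\ee\big((t\bar a-ma)/q\big)\ll\nu^{1/2}q^{(h+1)/2+\eps}\gcd(m,q)^{1/2}.
\end{gather}

\emph{Lattice points.} Let $L_1\subset L$ be primitive, and let $L_2\subset L^\#$ be its orthogonal complement. The index $i$ of $L_3=L_2\cap M$ in $L_2$ is at most~$\nu$. It is also at most $\det L_3$, because $L_2\subset L_3^\#$. Hence $\det L_2=i^{-2}\det L_3\ge1/\nu$, and $\det L_1=\det L\cdot\det L_2\ge\nu/\Delta$. Apply this to the saturated span of the vectors of length at most~$t$. We find that $L$ has $O\big((t+t^h)\sqrt{\Delta/\nu}\big)$ nonzero vectors of length at most~$t$, and none of length below $\Delta^{-1/2}$. For $R\gg1$, therefore,
\begin{gather}
\label{eq:dual-sum}
  \sum_{0\ne\xi\in\frac12L}\exp(-\pi R|\xi|^2)\ll\Big(\frac\Delta{\nu R}\Big)^{1/2}\exp\Big(-\frac{\pi R}{8\Delta}\Big).
\end{gather}

\emph{The circle method.} Let $r(m)$ count all $x\in M$ with $Q(x)=m$. We integrate the theta series of $M$ along $\Im\tau=1/m$, using the Farey dissection of order $Y=\lfloor\sqrt m\rfloor$. With $z=1/m-i\beta$, Poisson summation gives
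\begin{gather*}
  \theta_M(a/q+iz)=\Delta^{-1/2}z^{-h/2}q^{-h}\sum_{\xi\in M^\#}G(a,\xi)\exp\big(-\pi|\xi|^2/(q^2z)\big).
\end{gather*}
For fixed $q\le Y$ and $|\beta|\le1/(qY)$, the numerators $a$ that occur are those for which $\bar a$ lies in a certain interval. All of them occur if $|\beta|\le1/(2qY)$. By completion, the sum over these $a$ satisfies~\eqref{eq:kloosterman}.

Put $R=\Re\,1/(q^2z)=1/(mq^2|z|^2)\gg1$. By \eqref{eq:kloosterman} and~\eqref{eq:dual-sum}, the terms $\xi\ne0$ contribute
\begin{gather*}
  \ll m^{h/4}\sum_{q\le Y}q^{1/2+\eps}\gcd(m,q)^{1/2}\int R^{h/4-1/2}\exp\Big(-\frac{\pi R}{8\Delta}\Big)\,d\beta .
\end{gather*}
The integrand is $O(\Delta^{(h-5)/4}R^{3/4})$, and $\int_\RR R^{3/4}d\beta\ll m^{-1/4}q^{-3/2}$. In the term $\xi=0$, extend the sum to all $q$ and all~$a$, and the integral to~$\RR$. By \eqref{eq:kloosterman} and $\nu\le\Delta$, this causes an error $O(m^{(h-1)/4+\eps})$. We obtain
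\begin{gather*}
  r(m)=\frac{(2\pi)^{h/2}m^{h/2-1}}{\Gamma(h/2)\sqrt\Delta}\prod_p\delta_p(m)+O\big(m^{(h-1)/4+\eps}\Delta^{(h-5)/4}\big)
\end{gather*}
with the usual local densities~$\delta_p$. By M\"obius inversion, the same formula holds for primitive vectors, with the densities $\delta_p^*$ of primitive solutions.

By Lemma~\ref{la:lattices}(iv), $M/pM$ splits off one hyperbolic plane for every~$p$, and two if $p\nmid\Delta$. Counting nonsingular solutions modulo~$p$ gives $\delta_p^*(m)\ge1-p^{-1}$ and $\delta_p^*(m)\ge1-p^{-2}$, respectively. The ratio of the main term to the error term is thus $\gg(m/\Delta)^{(h-3)/4}(m\Delta)^{-\eps}$.
\end{proof}

\section{Symmetric families of degree at least three}
\label{sec:higher}

Let $k\ge g/2$. We treat two cases together:
\begin{enumerate}[(a)]
\item $g\ge6$, $S=\{m\}$, and $h=4$;
\item $g\ge3$, $S=\ZZ\cap[m,m+m^{3/4}]$, and $h=1$.
\end{enumerate}
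By \eqref{eq:symmetry}, a symmetric family indexed by $S$ defines $a(T)$ for every $T\in\Lambda_g$ that represents an element of~$S$. If $M\in\Lambda_{g-1}$ represents $m'\in S$, then $a$ defines an element of~$\rmJ_{k,M}$. Indeed, up to a change of basis it is a Fourier Jacobi coefficient of~$\phi_{m'}$.

\begin{proposition}
\label{prop:descent}
There is a constant $B$, depending only on $g$ and~$k$, with the following property. If $m$ is large, then every nonzero symmetric family indexed by $S$ has $a(T)\ne0$ for some $T\in\cG_g$ with $\det T\le B$.
\end{proposition}
\begin{proof}
Start with any nonzero coefficient, and with the sublattice in $\cG_1$ spanned by a primitive vector whose norm lies in~$S$. Apply Corollary~\ref{cor:nonvanishing} for $j=1,\dots,g-1$, each time to a hyperplane that contains the sublattice obtained so far. We find $T\in\cG_g$ for which $a(T)$ is defined and nonzero. Choose such a $T$ with $d=\det T$ minimal. By Theorem~\ref{thm:sturm},
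\begin{gather}
\label{eq:descent}
  d\ll(\det M)^{1+\eps}\quad\text{for every hyperplane $M\subset T$ that represents an element of~$S$.}
\end{gather}
Hyperplanes are the orthogonal complements of primitive vectors $\xi\in T^\#$, and they have determinant $d\,|\xi|^2$.

Let $v\in T$ be primitive with $Q(v)\in S$. Its orthogonal complement in $T^\#$ has determinant $2Q(v)/d$. By Minkowski's theorem, there is a hyperplane through $v$ of determinant $O\big(d\,(m/d)^{1/(g-1)}\big)$. Since $\eps$ is arbitrary, \eqref{eq:descent} implies $d\ll m^{1+\eps}$.

Minkowski's theorem for $T^\#$ gives a hyperplane $M$ with $\det M\ll d^{1-1/g}\ll m^{1-1/g+\eps}$. We claim that $M$ represents an element of $S$ if $m$ is large. In case~(a) we have $\dim M\ge5$ and $\rk_pM\ge g-3\ge3$, so Proposition~\ref{prop:representation} applies. In case~(b), the first two vectors of a reduced basis of $M$ satisfy $Q(e_1)Q(e_2)\ll m^{2/3+\eps}$. The sequence $Q(xe_1+e_2)$, $x\ge0$, starts below~$m$ and passes $m$ with a step of size $O\big(\sqrt{mQ(e_1)}\big)=O(m^{2/3+\eps})$. So it meets~$S$.

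Now \eqref{eq:descent} yields $d\ll d^{(1-1/g)(1+\eps)}$, which bounds~$d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:interval}]
Enumerate the $h$-regular elements $M_1,M_2,\dots$ of $\Lambda_{g-1}$. Let $E_j\subset\bigoplus_{i\le j}\rmJ_{k,M_i}$ consist of the tuples whose coefficients satisfy \eqref{eq:symmetry} whenever both sides occur. These spaces are finite dimensional. Their inverse limit is $\FM_k[h]$, which equals $\rmM^{(g)}_k$ by Theorem~\ref{thm:extension}.

Choose $j_0$ such that $\rmM^{(g)}_k\to E_{j_0}$ is injective, and such that each $T\in\cG_g$ with $\det T\le B$ is equivalent to an extension of some $M_i$ with $i\le j_0$. This is possible by Lemma~\ref{la:lattices}(i) and finiteness of class numbers. By finite dimensionality, there is $j\ge j_0$ such that $E_j$ and $\rmM^{(g)}_k$ have the same image in~$E_{j_0}$.

If $m$ is large, then each of $M_1,\dots,M_j$ represents an element of~$S$. In case~(a) this is Lemma~\ref{la:lattices}(iv). In case~(b), consider $Q(xe_1+e_2)$ for a basis with $Q(e_1)>0$. A symmetric family indexed by $S$ therefore defines an element of~$E_j$. After subtracting the family of a Siegel modular form, we may assume that its image in $E_{j_0}$ vanishes. It is then zero by Proposition~\ref{prop:descent}. The Siegel modular form is unique, because it is determined by its image in~$E_{j_0}$.
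\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
All members of the family of large index define the same element of~$E_{j_0}$. So they come from one Siegel modular form, which we subtract. If some member remained nonzero, then $a(T)\ne0$ for some $T\in\cG_g$, as at the start of the proof of Proposition~\ref{prop:descent}. This is impossible, since $T$ represents all large integers.
\end{proof}

\section{Symmetric families of degree two}
\label{sec:two}

In this section we prove Theorem~\ref{thm:degree-two}. Write $Z=\smat{\tau&z\\z&\tau'}$ and $Y=\Im Z$. Let $e_1,\dots,e_4$ be the standard basis of~$\RR^4$. Orthogonality now refers to the symplectic form $\langle\,,\rangle$, and $L_0=\ZZ e_1+\ZZ e_2$ is the standard Lagrangian lattice.

The real metaplectic group acts on holomorphic functions with values in $V_\sigma\otimes V_\rho$ by $g\cdot f=f|_\sigma g^{-1}$. The norm $|f|(Z)=\|\sigma(Y^{1/2})f(Z)\|$ satisfies $|g\cdot f|(gZ)=|f|(Z)$. We say that $f$ has \emph{moderate growth} if $|f|$ grows at most exponentially in the invariant distance from~$iI_2$. The integral metaplectic group $\Gamma$ acts by $\gamma f=\rho(\gamma)(\gamma\cdot f)$, and modular forms are the invariants. The stabilizer $\Gamma^\rmJ$ of $e_2$ is the Jacobi group.

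For $Z=g\,(iI_2)$ put $|v|_Z=|g^{-1}v|$. Explicitly, $|(a,b)|_Z^2=Y^{-1}[a-(\Re Z)b]+Y[b]$. Define $\hgt(Z)=\max_{\gamma\in\Gamma}\det\Im(\gamma Z)$. Then $\hgt(Z)^{-1/2}$ is the least covolume of a Lagrangian sublattice of $\ZZ^4$ with respect to $|\cdot|_Z$. Hence $\log\hgt$ is Lipschitz. By reduction theory, sets of bounded height are relatively compact modulo~$\Gamma$.

\subsection{The functions attached to a family}

Fix a smooth $\chi\ge0$ on $\RR$ that is positive exactly on $(1,1+\eps)$, and write $\chi(\xi)=\int\widehat\chi(t)\ee(t\xi)\,dt$. For $v\in\RR^4$ let $u_v(t)$ be the one-parameter group of transvections along~$v$. For $v\in L_0\otimes\RR$ it acts by $Z\mapsto Z+t\,vv^\T$. On functions of moderate growth, define
\begin{gather*}
  B_vf=\int_\RR\widehat\chi(t)\;u_v(-t)\cdot f\;dt .
\end{gather*}
We have $gB_vg^{-1}=B_{gv}$. If $v\in L_0\otimes\RR$, then $B_v$ multiplies $\ee(\tr(TZ))$ by $\chi(T[v])$.

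Given a symmetric family indexed by $m<n<(1+\eps)m$, put $f=\sum_n\chi(n/m)\,\phi_n\,\ee(n\tau')$. This is a finite sum, and it is invariant under~$\Gamma^\rmJ$. For primitive $v=\gamma e_2\in\ZZ^4$ we may thus define $f_v=\gamma f$. By symmetry,
\begin{gather}
\label{eq:fv}
  f_v=\sum\nolimits_T\chi(T[v]/m)\,a(T)\,\ee(\tr(TZ))\qquad(v\in L_0).
\end{gather}
Any two orthogonal vectors can be moved into $L_0$ simultaneously. Therefore
\begin{gather}
\label{eq:compatibility}
  B_{w/\sqrt m}\,f_v=B_{v/\sqrt m}\,f_w\qquad\text{if }\langle v,w\rangle=0.
\end{gather}

\begin{lemma}
\label{la:growth}
Fix $A>(k+l)/2$. For a nonzero family, the number
\begin{gather*}
  C=\sup\big\{|f_v|(Z)\,\hgt(Z)^{-A}:\ |v|_Z=\sqrt m\big\}
\end{gather*}
is finite and positive. There is $A'$ such that, uniformly in the family and in~$m$,
\begin{gather*}
  |f_v|(Z)\ll C\,\hgt(Z)^A\max(s,s^{-1})^{A'},\qquad s=|v|_Z/\sqrt m .
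\end{gather*}
\end{lemma}
\begin{proof}
We may take $v=e_2$, so that $|v|_Z^2=\Im\tau/\det Y$. Positivity holds because $f$ cannot vanish on a real hypersurface. For finiteness, use $\Gamma^\rmJ$ to arrange $y=\Im\tau\ge\frac12$ and $\Im z=\alpha y$ with $0\le\alpha\le1$. On the hypersurface we have $\tr(TY)=y\,T[(1,\alpha)^\T]+T[e_2]/m$, so $f$ is bounded there. Hence $|f|(Z)=O(y^{(k+l)/2})$ for a fixed family, while $\hgt(Z)\ge y/m$.

For general $Z$, shift $\Im\tau'$ to obtain a point $Z_1$ with $|e_2|_{Z_1}=\sqrt m$. Let $\chi_1\in C_c^\infty(0,\infty)$ equal $1$ on $[1,1+\eps]$, and put $\chi_s(\xi)=\chi_1(\xi)\exp(-2\pi(s^{-2}-1)\xi)$. Then $f(Z)=\int\widehat\chi_s(t)\,f(u_{e_2}(t/m)Z_1)\,dt$. The $\chi_s$ form a bounded set of Schwartz functions. The point $u_{e_2}(t/m)Z_1$ has distance $O(|\log s|+\log(2+|t|))$ from~$Z$. The norms defined by $\sigma(Y^{1/2})$ at the two points differ by a bounded power of $\max(s,s^{-1})$. This gives the estimate.
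\end{proof}

Choose a finite set $\cT$ of nonzero semi-definite matrices whose Fourier coefficients determine modular forms of weight~$\sigma$ and type~$\rho$. For large~$m$, each $T\in\cT$ takes a value in $(m,(1+\eps)m)$ at a primitive vector. This proves the uniqueness in Theorem~\ref{thm:degree-two}.

Suppose that existence fails along a sequence $m\to\infty$. After subtracting modular forms and rescaling, we have families with $C=1$ whose coefficients $(a_m(T))_{T\in\cT}$ are orthogonal to those of all modular forms. Choose points $Z_m$ and vectors $v$ at which the expression defining $C$ is at least~$\frac12$. From now on we pass to subsequences freely. We may assume that we are in one of the following cases.
\begin{enumerate}[(I)]
\item We have $\hgt(Z_m)\to\infty$. Then we choose $g_m$ with $g_m(iI_2)=Z_m$.
\item The $Z_m$ lie in a compact set. Then we put $g_m=1$.
\end{enumerate}
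For primitive $v\in g_m^{-1}\ZZ^4$ put $F_v=\hgt(g_m(iI_2))^{-A}\,g_m^{-1}\cdot f_{g_mv}$. Call a sequence of such vectors $v_m$ \emph{admissible} if $v_m/\sqrt m$ converges to some $v\ne0$, which we call its limit. Call it \emph{null} if moreover $F_{v_m}\to0$ locally uniformly. By the choice of~$Z_m$, some admissible sequence is not null. We obtain a contradiction by proving that all of them are null.

By Lemma~\ref{la:growth}, the $F_{v_m}$ of an admissible sequence have uniformly moderate growth. So they converge along subsequences, and \eqref{eq:compatibility} passes to the limit. If $v_m\perp w_m$ have limits $v$ and $w$, and if $F_{v_m}\to F$ and $F_{w_m}\to F'$, then
\begin{gather}
\label{eq:limit}
  B_wF=B_vF'.
\end{gather}

\subsection{Vanishing criteria}

\begin{lemma}
\label{la:vanishing}
Let $F$ be holomorphic and of moderate growth.
\begin{enumerate}[(i)]
\item If $B_wF=0$ for all $w$ on an affine line that spans a nondegenerate plane, then $F=0$.
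\item Let $F$ be a limit of $F_{v_m}$, or a difference of two such, for admissible sequences with limit~$v$. If $B_wF=0$ for all $w\in\RR v$, or for all $w$ in a plane $E\subset v^\perp$, then $F=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that the line is $e_3+\RR e_1$. Suppose that $F\ne0$. Take a weight component of its lowest Taylor coefficient at $z=0$, and fix~$\tau'$. This gives a function $F_0(\tau)\ne0$ of moderate growth that satisfies the same hypothesis for the action of some weight $\kappa\ge k>0$. The hypothesis says that $B_{e_3}$ annihilates all real translates of~$F_0$.

The function $F_0$ is the Fourier--Laplace transform of a tempered distribution. Multiply this distribution by a suitable test function. We obtain an entire function $F_1\ne0$ of exponential type that is a superposition of translates of~$F_0$. Thus $B_{e_3}F_1=0$, and $B_{e_1}$ annihilates
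\begin{gather*}
  \tau^{-\kappa}F_1(-1/\tau)=\sum_{j\ge0}\alpha_j\tau^{-\kappa-j}=\int_0^\infty\xi^{\kappa-1}b(\xi)\,\ee(\xi\tau)\,d\xi,
\qquad
  b(\xi)=\sum_{j\ge0}\frac{\alpha_j(-2\pi i)^{\kappa+j}\xi^j}{\Gamma(\kappa+j)}.
\end{gather*}
Here $b$ is entire of order at most~$\frac12$. It follows that $\chi b=0$. Hence $b=0$, a contradiction.

(ii) For a large compact interval $J\subset(0,\infty)$, the function $\int_J\chi(s^2\xi)\,ds/s$ is a positive constant on $[1,1+\eps]$. So $\int_JB_{sv}F\,ds/s$ is a positive multiple of~$F$, which settles the first case. In the second case, either $E$ is nondegenerate and (i) applies, or $E$ is Lagrangian and contains~$v$.
\end{proof}

We call a sequence of primitive rank~$2$ sublattices $E_m\subset g_m^{-1}\ZZ^4$ \emph{fine} if they have bases of length $o(\sqrt m)$.

\begin{lemma}
\label{la:fine}
Let $E_m$ be fine, and let $v_m\perp E_m$ be admissible.
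\begin{enumerate}[(i)]
\item If all admissible sequences in $E_m$ are null, then $v_m$ is null.
\item If $v'_m\perp E_m$ is admissible with the same limit, then $F_{v_m}-F_{v'_m}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the planes $E_m\otimes\RR$ converge to a plane~$E$. Every nonzero $w\in E$ is the limit of an admissible sequence in~$E_m$. To see this, use a reduced basis and vectors whose second coordinate is, up to sign, a large prime that does not divide the first. Now apply \eqref{eq:limit} and Lemma~\ref{la:vanishing}(ii).
\end{proof}

\subsection{Unbounded height}

\begin{proposition}
\label{prop:cusp}
In case~{\rm(I)} every admissible sequence $v_m$ is null.
\end{proposition}
\begin{proof}
Suppose first that $v_m\perp x_m$ for primitive lattice vectors with $|x_m|\to0$. Let $x_m/|x_m|\to x$ and $F_{v_m}\to F$. There is an integer $N>0$, depending only on~$\rho$, such that $F_{v_m}$ is invariant under $u_{x_m}(N)$. So $F$ is invariant under $u_x(\RR)$. If the limit $v$ of $v_m$ is proportional to~$x$, then $B_wF=\chi(0)F=0$ for $w\in\RR v$, and $F=0$.

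Otherwise, after multiplying all $g_m$ by a fixed element, we may assume that $v=e_1$ and $x\in\RR e_2$. Then $F$ is independent of~$\tau'$. Fix $\tau$ and a real~$z$, and let $\tau'=iy'$ with $y'\le1$. Note that $|v|_Z$ is independent of $y'$, while $|e_2|_Z^2=1/y'$.

On Siegel's fundamental domain, $L_0$ has least covolume, and lattice vectors outside $L_0$ have length $\gg1$. So every sufficiently short vector lies in a Lagrangian lattice of least covolume. For large $m$, the number $\hgt(g_mZ)^{-1/2}$ is therefore $|x_m|_Z$ times the minimal length in the lattice induced on $x_m^\perp/\RR x_m$. The norm that $|\cdot|_Z$ induces on $e_2^\perp/\RR e_2$ depends only on~$\tau$. Consequently,
\begin{gather*}
  \limsup_{m\to\infty}\ \hgt(g_mZ)\big/\hgt(g_m(iI_2))\ll_\tau y'.
\end{gather*}
Lemma~\ref{la:growth} now gives $y'^{(k+l)/2}\|F(\tau,z)\|\ll_\tau y'^A$. Letting $y'\to0$, we see that $F$ vanishes for real~$z$. Hence $F=0$.

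In the remaining case, the nonzero lattice vectors in $v_m^\perp$ have length $\gg1$. Since the heights are unbounded, there are primitive lattice vectors $x_m$ with $|x_m|\to0$. The lattice $E_m$ of vectors orthogonal to $x_m$ and $v_m$ has covolume at most $|x_m||v_m|=o(\sqrt m)$, so it is fine. Its admissible sequences are null by the first case. Apply Lemma~\ref{la:fine}(i).
\end{proof}

\subsection{Bounded height}

In case~(II) we have $F_v=f_v$. Let $T\ne0$ be semi-definite. Apply \eqref{eq:fv} and Lemma~\ref{la:growth} to an admissible sequence in $L_0$ whose limit satisfies $T[v]=1+\eps/2$. This shows that $a_m(T)$ is bounded in~$m$. We may thus assume that $a_m(T)\to a(T)$ for all $T\ne0$. Taking $v$ on a suitable coordinate axis and $Y=I_2/\tr(T)$, we find that $a(T)$ grows at most polynomially. So
\begin{gather*}
  \Psi=\sum\nolimits_{T\ne0}a(T)\,\ee(\tr(TZ))
\end{gather*}
converges, and it is invariant under the stabilizer of $L_0$ in~$\Gamma$.

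Call a sequence \emph{linear} if it has the form $v_m=\lfloor s\sqrt m\rfloor x+p$, where $s>0$ and the pair $x,p$ is part of a basis of~$\ZZ^4$. It is admissible with limit~$sx$.

\begin{proposition}
\label{prop:linear}
In case~{\rm(II)} we have $\Psi=0$, and all linear sequences are null.
\end{proposition}
\begin{proof}
Let $v_m$ and $v'_m$ be linear sequences with data $(s,x,p)$ and $(s,x,p')$. We claim that $f_{v_m}-f_{v'_m}\to0$. By passing through a third sequence, we may assume that $d=p-p'$ satisfies $\langle x,d\rangle\ne0$. The plane $E=x^\perp\cap d^\perp$ is then nondegenerate. Choose a basis $b_0,b_1,b_2$ of $d^\perp\cap\ZZ^4$ with $b_1,b_2\in E$ and $\langle p,b_1\rangle=0$, and put $\alpha=\langle p,b_2\rangle$. If $\alpha=0$, apply Lemma~\ref{la:fine}(ii) to $E\cap\ZZ^4$. Otherwise the vectors
\begin{gather*}
  \alpha b_0+jb_1-\langle v_m,b_0\rangle b_2\qquad\big(\gcd(j,\alpha)=1\big)
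\end{gather*}
are primitive and orthogonal to $v_m$ and~$v'_m$. Their limits fill the line $\RR b_1-s\langle x,b_0\rangle b_2$, which spans~$E$. The claim follows from \eqref{eq:limit} and Lemma~\ref{la:vanishing}(i).

For $x=e_2$ and $p=e_1$, we have $f_{v_m}\to B_{se_2}\Psi$ by~\eqref{eq:fv}. By the claim, this holds for every~$p$. Hence $B_{se_2}\Psi$ is invariant under $\Gamma^\rmJ$ for all~$s$. So are, therefore, all terms of positive index in the Fourier Jacobi expansion of~$\Psi$.

Next we supply the constant term. Let $V^+$ be the tensor product of $V_\rho$ with the line in $V_\sigma$ that is fixed by upper triangular unipotent matrices. By symmetry, the term $\psi_0(\tau)$ of index~$0$ takes values in~$V^+$. On such functions the Heisenberg subgroup of $\Gamma^\rmJ$ acts through $\rho$ alone. Let $\Gamma_1,\Gamma_2\subset\Gamma$ be the commuting copies of the metaplectic cover of $\SL_2(\ZZ)$ that belong to $\tau$ and~$\tau'$. They are conjugate under $\iota=\rot\smat{0&1\\1&0}$, which fixes~$\Psi$. Fix $\gamma'\in\Gamma_2\cap\ker\rho$ with nonconstant factor of automorphy. Then $(\gamma'-1)\Psi$ depends only on~$\tau'$, and
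\begin{gather*}
  (\gamma'-1)(\gamma-1)\psi_0=(\gamma-1)(\gamma'-1)\Psi\qquad(\gamma\in\Gamma_1).
\end{gather*}
Put $z=0$, take the $V^+$-component, and fix a generic~$\tau'$. As $k>0$, the operator $\gamma'-1$ on the left becomes a nonzero scalar. We obtain a constant $c\in V^+$ such that $\psi_0+c$ is invariant under~$\Gamma_1$.

For $\eta$ in the Heisenberg group, $(\eta-1)(\psi_0+c)=(\eta-1)c$ is a constant modular form of positive weight for $\Gamma_1\cap\ker\rho$, so it vanishes. Thus $\Psi+c$ is invariant under~$\Gamma^\rmJ$, and $\Psi+\iota c$ is invariant under~$\Gamma_2$. The function $(\gamma'-1)(\Psi+c)=(\gamma'-1)(c-\iota c)$ is invariant under~$\Gamma_1$. On $z=0$ it is independent of~$\tau$, so it vanishes there. This forces $c=\iota c$. Since $\Gamma^\rmJ$ and $\iota$ generate~$\Gamma$, the function $\Psi+c$ is a modular form.

Its coefficients on $\cT$ are orthogonal to those of all modular forms, so it is zero. Hence linear sequences with $x=e_2$ are null. By equivariance, all linear sequences are null.
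\end{proof}

\begin{proposition}
\label{prop:compact}
In case~{\rm(II)} every admissible sequence $v_m$ is null.
\end{proposition}
\begin{proof}
Let $v$ be its limit, and let $f_{v_m}\to F$. Suppose that all $v_m$ lie in a fixed rational plane, with orthogonal complement~$E$. The limits of linear sequences in $E$ are dense in~$E$. By \eqref{eq:limit} and continuity, $B_wF=0$ for all $w\in E$. So $F=0$.

We may thus assume that $v_m$ is \emph{generic}, in the sense that it eventually leaves each rational plane. Equivalently, the least covolume $\delta_m$ of a rank~$2$ sublattice of $v_m^\perp\cap\ZZ^4$ tends to infinity. Choose data $(s_j,x_j,p_j)$ of linear sequences with $s_jx_j\to v$, such that the planes $\QQ x_j+\QQ p_j$ are distinct. Letting $j$ tend to infinity slowly with~$m$, we obtain a generic null sequence $v'_m$ with limit~$v$. By Lemma~\ref{la:fine}(ii), it suffices to find an admissible $v''_m$ with limit~$v$ such that the lattices orthogonal to $v_m,v''_m$ and to $v'_m,v''_m$ are both fine.

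Fix a small $\eta>0$, and put $r=\eta\sqrt m$ and $r'=\eta^{3/4}\sqrt m$. The ball of radius $r$ about $v_m$ contains $\gg\eta^4m^2$ primitive vectors. Discard those that are orthogonal to a primitive $w\in v_m^\perp$ with $|w|\le r'$. Each such $w$ accounts for $O(r^3/|w|+r^2)$ vectors. The number of primitive $w\in v_m^\perp$ of length at most $t$ is $O(1+t^2/\delta_m+t^3/\sqrt m)$. So the number of discarded vectors is
\begin{gather*}
  \ll r^3\Big(1+\frac{r'}{\delta_m}+\frac{r'^2}{\sqrt m}\Big)+r^2\Big(1+\frac{r'^2}{\delta_m}+\frac{r'^3}{\sqrt m}\Big)\ll\big(\eta^{17/4}+o(1)\big)m^2 .
\end{gather*}
Do the same with $v'_m$ in place of~$v_m$. If $\eta$ is small and $m$ is large, some primitive $v''_m$ remains. The two lattices in question have covolume $O(\eta m)$ and no nonzero vector of length at most~$r'$. They therefore have bases of length $O(\eta^{1/4}\sqrt m)$. Finally, let $\eta$ tend to zero slowly.
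\end{proof}

Propositions~\ref{prop:cusp} and~\ref{prop:compact} give the desired contradiction. This completes the proof of Theorem~\ref{thm:degree-two}.

\end{document}
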